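\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\GL{\mathrm{GL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\vol{\operatorname{vol}}
\newcommand\Spec{\operatorname{Spec}}

\begin{document}

\title[Jordan constants and multiplicity]{Jordan constants and the multiplicity of a singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite group acting faithfully on a complex singularity of fixed dimension and of multiplicity $e$ has a nilpotent subgroup of index $O(e^{1+\varepsilon})$ and an abelian subgroup of index $O(e^{3+\varepsilon})$. The first exponent is optimal.
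\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety of dimension $d \geqslant 1$, and let $G$ be a finite group that acts faithfully on $X$ and fixes a point $x$. All varieties in this note are irreducible and defined over $\CC$. If $x$ is a smooth point, then $G$ embeds in $\GL_d(\CC)$, and Jordan's theorem provides an abelian subgroup whose index is bounded in terms of $d$. Braun, Filipazzi, Moraga and Svaldi~\cite{bfms} extended this to klt singularities, building on work of Prokhorov and Shramov~\cite{ps} and Birkar~\cite{birkar}. No such bound exists for general singularities. For instance, if $p$ is an odd prime, the Heisenberg group of order $p^3$ acts on the cone over an elliptic normal curve of degree $p$.

The problem we consider is how fast the index can grow with the multiplicity of $X$ at $x$. Our main tool is the structure theorem for approximate groups, due to Breuillard, Green and Tao.

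\begin{theorem} \label{thm.bgt} {\rm (\cite[Theorem 1.6]{bgt})}
For every $k \geqslant 1$ there is a number $b(k)$ with the following property. Let $A$ be a finite subset of a group such that $1 \in A = A^{-1}$ and $A^2$ is covered by $k$ left translates of $A$. Then there are subgroups $H_0 \triangleleft H$ such that $A$ is covered by at most $b(k)$ left cosets of $H$, the set $A^4$ contains $H_0$, and $H/H_0$ is nilpotent, with class and number of generators at most $b(k)$.
\end{theorem}

Our first result determines the exponent of growth for nilpotent subgroups.

\begin{theorem} \label{thm.nil}
For every $d \geqslant 1$ and $\varepsilon > 0$ there is a constant $C = C(d, \varepsilon)$ with the following property. Suppose a finite group $G$ acts faithfully on a $d$-dimensional variety $X$ and fixes a point $x$ of multiplicity $e$.

(a) $G$ has a nilpotent subgroup of index at most $C e^{1+\varepsilon}$.

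(b) More precisely, there are subgroups $H_0 \triangleleft H \subset G$ such that
\[ [G:H] \cdot |H_0| \leqslant C e^{1+\varepsilon} \]
and $H/H_0$ is nilpotent, with class and number of generators at most $C$.

(c) If $d \geqslant 2$, the exponent in (a) cannot be replaced by any number smaller than $1$.
\end{theorem}

An important special case is the vertex of the cone over a projective variety $Y \subset \PP^n$ of degree $e$. A finite subgroup of $\PGL_{n+1}(\CC)$ acting faithfully on $Y$ has a finite preimage in $\SL_{n+1}(\CC)$, which acts faithfully on the cone. Thus our bounds apply to finite groups of projective transformations, with $d = \dim(Y) + 1$. There is no restriction on the codimension or on the singularities of $Y$.

Earlier results of this kind are of three types.

\begin{itemize}
\item
In the projective case the cone spans a space of dimension at most $e + d - 1$. The sharp form of Jordan's theorem, due to Collins~\cite{collins}, then gives an abelian subgroup of index at most $(e+d)!$ for large $e$.

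\smallskip
\item
Howard and Sommese~\cite{hs} and Szab\'o~\cite{szabo} bounded automorphism groups of suitable projective varieties by powers of the degree. Their exponents grow with the dimension.

\smallskip
\item
Guld~\cite{guld} showed that finite groups of birational automorphisms of a fixed variety have nilpotent subgroups of class at most $2$ and bounded index. The bound depends on the variety.
\end{itemize}

\smallskip
Our second result passes from nilpotent to abelian subgroups. Its proof is algebraic.

\begin{theorem} \label{thm.ab}
Let $G$, $X$, $d$ and $e$ be as in Theorem~\ref{thm.nil}.

(a) If $G$ is nilpotent, it has an abelian subgroup of index at most $3^{d(d-1)} e^2$.

(b) In general, $G$ has an abelian subgroup of index at most
\[ 3^{d(d-1)} \, C(d, \varepsilon) \, e^{3+\varepsilon}. \]

(c) For every $g \geqslant 1$ there are a constant $c > 0$ and examples with $d = g^2 + g$, $G$ nilpotent and $e$ arbitrarily large, in which every abelian subgroup of $G$ has index at least $c \, e^{2 - 1/g}$.
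\end{theorem}

Among exponents valid in all dimensions, the optimal one is therefore $1$ for nilpotent subgroups of arbitrary groups, and $2$ for abelian subgroups of nilpotent groups. We have not seen the problem posed in print in this form, and we know of no earlier bound whose exponent is independent of $d$. For abelian subgroups of arbitrary groups our answer is incomplete: we show only that the optimal exponent lies between $2$ and $3$. We do not know whether $\varepsilon$ can be removed, and we give no explicit value for $C(d, \varepsilon)$.

\section{Proof of Theorem~\ref{thm.nil}}
\label{sect2}

We begin with (b). Write $B(z, s)$ for the open ball in $\CC^n$ with center $z$ and radius $s$. Let $\vol$ denote $2d$-dimensional Hausdorff measure, normalized so that the unit ball of $\CC^d$ has volume $1$. Let $Z$ be a closed analytic subset of $B(z,s)$ of pure dimension $d$ that contains $z$. Lelong's inequality states that
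\begin{equation} \label{e.lelong}
\vol(Z) \geqslant s^{2d}.
\end{equation}
Moreover, $\vol(Z \cap B(z,t))/t^{2d}$ tends to the multiplicity of $Z$ at $z$ as $t \to 0$; see~\cite{thie, draper} or~\cite[Section 15]{chirka}.

After shrinking $X$, we may assume that it is a closed $G$-stable subvariety of a unitary representation $\CC^n$, with $x = 0$. After a dilation, we may assume that $Y = X \cap B(0,2)$ satisfies
\[ v := \vol(Y) \leqslant 2^{2d+1} e. \]
Put $\mu(z,s) = \vol(Y \cap B(z,s))$ and $D = 2d(1 + 1/\varepsilon)$. The constants $C_1$, $C_2$, $\nu$ and $k$ below depend only on $d$ and $\varepsilon$.

\smallskip
\emph{Step 1: choice of a ball.}
Consider all pairs $(z,s)$ with $z \in Y$, $0 < s \leqslant 1$ and $B(z,s) \subset B(0,2)$. Let $\Phi$ be the infimum of $\mu(z,s)/s^D$ over these pairs. We have $\Phi \geqslant 1$ by~\eqref{e.lelong}, and the pair $(0,1)$ shows that $\Phi \leqslant v$. Choose a pair $(y,r)$ such that $m := \mu(y,r) \leqslant 2 \Phi r^D$. Then $r^{2d} \leqslant m \leqslant 2 v r^D$, so
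\begin{equation} \label{e.radius}
r^{-2d} \leqslant (2v)^{\varepsilon}.
\end{equation}
By the definition of $\Phi$,
\begin{equation} \label{e.subball}
\mu(z,s) \geqslant \frac{m}{2} \Bigl( \frac{s}{r} \Bigr)^{D} \quad \text{whenever $z \in Y$ and $B(z,s) \subset B(y,r)$.}
\end{equation}
Call a set \emph{separated} if any two of its points are at distance at least $r/256$. The balls of radius $r/512$ around the points of a separated subset of $Y \cap B(y, r/2)$ are disjoint and lie in $B(y,r)$. By~\eqref{e.subball}, such a subset has at most $\nu := \lceil 2 \cdot 512^D \rceil$ elements.

\smallskip
\emph{Step 2: an approximate group.}
Put $\Omega = Y \cap B(y, r/4)$, and for $g \in G$ set
\[ \|g\| = \sup_{z \in \Omega} |gz - z|. \]
Since $G$ acts by isometries, $\|g^{-1}\| = \|g\|$ and $\|gh\| \leqslant \|g\| + \|h\|$. Define
\[ A = \{ g \in G : \|g\| \leqslant r/64 \}, \qquad S = \{ g \in G : |gy - y| < r/4 \}. \]
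Then $1 \in A = A^{-1}$ and $A^2 \subset S$.

We claim that $S$ is covered by $k := \nu^{\nu}$ left translates of $A$. Choose maximal separated subsets $P \subset \Omega$ and $Q \subset Y \cap B(y, r/2)$. Each $g \in S$ maps $\Omega$ into $Y \cap B(y, r/2)$. Hence there is a function $f_g \colon P \to Q$ with $|gu - f_g(u)| < r/256$ for all $u \in P$. Suppose $f_g = f_h$. Given $z \in \Omega$, choose $u \in P$ with $|z - u| < r/256$. Then
\[ |gz - hz| \leqslant 2|z - u| + |gu - hu| < r/64, \]
so $g^{-1}h \in A$. There are at most $k$ functions $P \to Q$, and the claim follows.

Theorem~\ref{thm.bgt} now applies to $A$. It yields subgroups $H_0 \triangleleft H \subset G$ such that $H/H_0$ is nilpotent, with class and number of generators at most $b(k)$, and such that
\begin{equation} \label{e.H}
|S| \leqslant k \, b(k) \, |H|, \qquad \|h\| \leqslant r/16 \quad \text{for all $h \in H_0$.}
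\end{equation}

\smallskip
\emph{Step 3: the index of $H$.}
If the balls $B(gy, r/8)$ and $B(hy, r/8)$ meet, then $g^{-1}h \in S$. Thus each point of $Y$ lies in $B(gy, r/8)$ for at most $|S|$ elements $g \in G$. Integrating over $Y$ gives $|G| \, \mu(y, r/8) \leqslant |S| \, v$. By~\eqref{e.subball} and~\eqref{e.H},
\begin{equation} \label{e.index}
[G:H] \leqslant C_1 \, v/m.
\end{equation}

\smallskip
\emph{Step 4: the order of $H_0$.}
Let $\pi = |H_0|^{-1} \sum_{h \in H_0} h$ be the orthogonal projection of $\CC^n$ onto the subspace $W$ of $H_0$-fixed vectors. By~\eqref{e.H}, $|\pi z - z| \leqslant r/16$ for all $z \in \Omega$. Put
\[ B' = W \cap B(\pi y, r/16), \qquad U = \{ z \in \Omega : \pi z \in B' \}. \]
The set $U$ is open in $Y$ and contains $y$. Every $z \in U$ satisfies
\begin{equation} \label{e.U}
|z - y| \leqslant |z - \pi z| + |\pi z - \pi y| + |\pi y - y| < 3r/16.
\end{equation}
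This has two consequences. First, $U$ is $H_0$-stable. Indeed, for $z \in U$ and $h \in H_0$ we have $\pi h z = \pi z$ and $|hz - y| \leqslant |z - y| + |hy - y| < r/4$. Second, $\pi \colon U \to B'$ is proper. Indeed, by~\eqref{e.U} the preimage of a compact set $T \subset B'$ is the compact set
\[ \{ z \in Y : |z - y| \leqslant 3r/16, \ \pi z \in T \}. \]

The fibers of $\pi|_U$ are compact analytic subsets of $\CC^n$, so they are finite. By Remmert's proper mapping theorem, $\pi(U)$ is a closed analytic subset of $B'$ of pure dimension $d$. It contains the center of $B'$, so~\eqref{e.lelong} gives $\vol(\pi(U)) \geqslant (r/16)^{2d}$.

Since $X$ is irreducible and the action is faithful, the points of $X$ with non-trivial stabilizer form an algebraic set of dimension less than $d$. Hence almost every point of $\pi(U)$ has at least $|H_0|$ preimages in $U$. The map $\pi$ does not increase distances, so the area inequality~\cite[2.10.11]{federer} yields
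\begin{equation} \label{e.order}
|H_0| \, (r/16)^{2d} \leqslant |H_0| \vol(\pi(U)) \leqslant \vol(U) \leqslant m.
\end{equation}

When we multiply~\eqref{e.index} by~\eqref{e.order}, the quantity $m$ cancels. Using~\eqref{e.radius}, we obtain
\[ [G:H] \cdot |H_0| \leqslant 16^{2d} C_1 \, v \, r^{-2d} \leqslant C_2 \, e^{1+\varepsilon}. \]
This proves (b).

To deduce (a), let $N$ be a minimal subgroup of $H$ such that $N H_0 = H$. If a maximal subgroup $M$ of $N$ did not contain $N \cap H_0$, we would have $M (N \cap H_0) = N$ and hence $M H_0 = H$, contrary to minimality. So $N \cap H_0$ lies in the Frattini subgroup of $N$. Since $N/(N \cap H_0) \simeq H/H_0$ is nilpotent, so is $N$. Finally, $[G:N] \leqslant [G:H] \cdot |H_0|$.

To prove (c), fix $d \geqslant 2$ and take $n > d$. Let $X \subset \CC^n$ be the cone on which the first $n - d$ elementary symmetric functions vanish. It is finite and flat over the space of polynomials
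\[ t^n + a_{d-1} t^{d-1} + \dots + a_0. \]
The generic such polynomial has Galois group $S_n$, because $t^n + a_1 t + a_0$ does. Hence $X$ is irreducible of dimension $d$, and $S_n$ acts faithfully on it. By B\'ezout's theorem the vertex has multiplicity $e \leqslant n!$. A nilpotent subgroup of $S_n$ has order at most $2^{n-1}$ by~\cite{dixon}, so its index is at least $n!/2^{n-1} = (n!)^{1 - o(1)}$.
\qed

\begin{remark}
Applying Theorem~\ref{thm.bgt} to isometries of small displacement is the idea behind the generalized Margulis lemma of~\cite[Section 11]{bgt}, and the search for a scale of controlled growth goes back to Gromov~\cite{gromov}. The conclusion of that lemma is that a certain group is virtually nilpotent, which is automatic for finite groups. What is needed here is the bound on $|H_0|$ in Step 4. It requires small displacement on a whole ball, and this is why Step 1 optimizes over the center as well as the radius.
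\end{remark}

\begin{remark}
Vdovin~\cite{vdovin} showed that every nilpotent subgroup $N$ of a non-abelian finite simple group $G$ satisfies $|N|^2 < |G|$. For such $G$, Theorem~\ref{thm.nil}(a) therefore gives $|G| \leqslant C^2 e^{2 + 2\varepsilon}$.
\end{remark}

\section{Proof of Theorem~\ref{thm.ab}}
\label{sect3}

Let $K$ be a finitely generated field extension of $\CC$. By a \emph{place} of $K$ we mean a valuation ring of $K$ that contains $\CC$ and has residue field $\CC$. If a finite group $G$ acts on $K$ by $\CC$-automorphisms, let $f(G,K)$ be the smallest size of a $G$-orbit of places. We will obtain abelian subgroups from the following standard fact of ramification theory.

\begin{lemma} \label{lem.place}
If $G$ acts faithfully on $K$, then the stabilizer $I$ of any place is abelian. In particular, $G$ has an abelian subgroup of index $f(G,K)$.
\end{lemma}

\begin{proof}
An order-preserving automorphism of finite order of the value group is trivial. So $g(a)/a$ is a unit for all $g \in I$ and $a \in K^*$. Let $\chi_g(a) \in \CC^*$ be its residue. Since $I$ acts trivially on the residue field, $g \mapsto \chi_g$ is a homomorphism $I \to \operatorname{Hom}(K^*, \CC^*)$. It is injective, because each $g \neq 1$ has an eigenvector in $K$ with eigenvalue different from $1$.
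\end{proof}

We bound $f(G,K)$ by induction, in a setting that allows non-faithful actions. A \emph{triple} $(G,V,K)$ of dimension $d \geqslant 0$ consists of a finite nilpotent group $G$, a finite-dimensional representation $V$ of $G$, and a field $K$ as above, of transcendence degree $d$, with an action of $G$. It comes with a $G$-equivariant morphism from $\Spec K$ to the space $\PP(V)$ of lines in $V$. We require the closure $Y$ of the image to have dimension $d$. The \emph{degree} of the triple is
\[ e = [K : \CC(Y)] \cdot \deg(Y). \]
Call an integer $q$ \emph{admissible} for the triple if $q = 1$, or if $q$ is a prime and there is a central element $z \in G$ such that $z^q$ acts on $V$ as a scalar and $z$ has no fixed point on $Y$.

\begin{proposition} \label{prop.orbit}
Put $c_d = 3^{d(d+1)}$. If $q$ is admissible for a triple $(G,V,K)$ of dimension $d$ and degree $e$, then
\[ f(G,K) \leqslant c_d \, e^2/q. \]
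\end{proposition}

\begin{proof}
If $d = 0$, then $K = \CC$ and $f(G,K) = e = q = 1$. Let $d \geqslant 1$. We argue by induction on $d$, and for fixed $d$ by induction on $|G| + \dim(V) + e$. We may assume that $Y$ spans $\PP(V)$. If $q > 1$, fix $z$ as in the definition.

\smallskip
\emph{Case 1: there is a $G$-stable space $W$ of quadratic forms on $V$ whose common zero locus on $Y$ is neither empty nor all of $Y$.}

Let $Y'$ be the blow-up of $Y$ along the ideal sheaf generated by $W$. We have $Y' \subset \PP(V) \times \PP(W^*) \subset \PP(V \otimes W^*)$. Let $Z$ be the normalization of $Y'$ in $K$. The group $G$ acts on $Z$. Let $L$ and $M$ be the pullbacks to $Z$ of the hyperplane classes of $\PP(V)$ and $\PP(W^*)$. They are nef, $L^d = e$, and $M \sim 2L - E$ for a non-zero effective $G$-stable Cartier divisor $E$. Hence $L^{d-i} M^i \leqslant 2 L^{d-i+1} M^{i-1}$ for $1 \leqslant i \leqslant d$. It follows that $L^{d-i} M^i \leqslant 2^i e$, and so
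\[ (L + M)^{d-1} \cdot E \leqslant 2 (L+M)^{d-1} \cdot L \leqslant 3^d e. \]

Let $E_1$ be an irreducible component of $E$, let $G'$ be its stabilizer, and put $a = [G:G']$. Since $Z \to Y'$ is finite, $(G', V \otimes W^*, \CC(E_1))$ is a triple of dimension $d-1$. Its degree is
\[ e' = (L+M)^{d-1} \cdot E_1 \leqslant 3^d e/a. \]
Composing the divisorial valuation of $E_1$ with places of $\CC(E_1)$, we see that
\begin{equation} \label{e.divisor}
f(G,K) \leqslant a \, f(G', \CC(E_1)).
\end{equation}
If $a \geqslant q$, then~\eqref{e.divisor} and the induction hypothesis give
\[ f(G,K) \leqslant a \, c_{d-1} (3^d e/a)^2 = c_d \, e^2/a \leqslant c_d \, e^2/q. \]
If $a < q$, then $z^j \in G'$ for some $j$ with $1 \leqslant j < q$. The elements $z^j$ and $z$ generate the same subgroup of $\PGL(V)$. So $z^j$ has no fixed point on $Y$, and hence none on $Y'$. Its $q$th power acts on $V \otimes W^*$ as a scalar. Thus $q$ is admissible for the new triple, and~\eqref{e.divisor} gives
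\[ f(G,K) \leqslant a \, c_{d-1} (3^d e/a)^2/q \leqslant c_d \, e^2/q. \]

From now on we assume that Case 1 does not occur.

\smallskip
\emph{Case 2: $V$ is reducible, or $K \neq \CC(Y)$, or $G$ does not act faithfully on $V$.}

Let $W \subset V^*$ be an irreducible subrepresentation. Its common zero locus is also that of the $G$-stable space of quadratic forms $W \cdot V^*$. This locus does not contain $Y$, because $Y$ spans $\PP(V)$. It is therefore disjoint from $Y$. So the linear projection $Y \to \PP(W^*)$ is a finite morphism. Let $Y_1$ be its image, and put $K_1 = \CC(Y_1)$ and $a = [K : K_1]$. Then $\deg(Y_1) = e/a$.

We have $a \geqslant q$. Indeed, if $q > 1$, then $z$ acts on $W$ as a scalar by Schur's lemma, so it induces an automorphism of $\CC(Y)$ of order $q$ that is trivial on $K_1$.

Let $G_1$ be the image of $G$ in $\GL(W^*)$. By the assumption of this case, the induction hypothesis applies to the triple $(G_1, W^*, K_1)$. Every place of $K_1$ has at least one and at most $a$ extensions to $K$, and these are places. Hence
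\[ f(G,K) \leqslant a \, f(G_1, K_1) \leqslant a \, c_d (e/a)^2 \leqslant c_d \, e^2/q. \]

\smallskip
\emph{Case 3: $G$ is an irreducible subgroup of $\GL(V)$ and $K = \CC(Y)$.}

Central elements of $G$ are scalars, so $q = 1$. Since $\dim(V) \geqslant 2$, the image of $G$ in $\PGL(V)$ is a non-trivial nilpotent group. Choose $t \in G$ whose image is central of prime order $p$. Then $g \mapsto g t g^{-1} t^{-1}$ is a homomorphism from $G$ to the group of scalar $p$th roots of unity. It is non-trivial by Schur's lemma. Its kernel $G'$ has index $p$, and $t$ is a central element of $G'$.

The fixed locus of $t$ in $\PP(V)$ is cut out by the quadratic forms
\[ u \mapsto \lambda(u \wedge tu), \qquad \lambda \in (\Lambda^2 V)^*. \]
They form a $G$-stable space, because $t$ commutes with $G$ up to scalars. The fixed locus is a finite union of proper linear subspaces, so it does not contain $Y$. As Case 1 does not occur, $t$ has no fixed point on $Y$. Thus $p$ is admissible for $(G', V, K)$, and by induction
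\[ f(G,K) \leqslant p \, f(G',K) \leqslant p \cdot c_d \, e^2/p = c_d \, e^2. \qedhere \]
\end{proof}

We now prove Theorem~\ref{thm.ab}. For (a), let $E = \sum m_i E_i$ be the exceptional divisor of the normalized blow-up of $X$ at $x$. Each $E_i$ has a finite morphism to the projectivized Zariski tangent space $\PP(T_x X)$. Let $e_i$ be the degree of $E_i$ with respect to the pullback of the hyperplane class. Then $\sum m_i e_i = e$; see~\cite[Section 4.3]{fulton}. Let $G'$ be the stabilizer of $E_1$, and put $a = [G:G']$. The triple $(G', T_x X, \CC(E_1))$ has dimension $d-1$ and degree $e_1 \leqslant e/a$. Composing valuations as in~\eqref{e.divisor} and applying Proposition~\ref{prop.orbit}, we get
\[ f(G, \CC(X)) \leqslant a \, c_{d-1} (e/a)^2 \leqslant 3^{d(d-1)} e^2. \]
Part (a) now follows from Lemma~\ref{lem.place}. Part (b) follows by applying (a) to the nilpotent subgroup of Theorem~\ref{thm.nil}(a).

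For (c) we use theta groups~\cite[Section 23]{mumford}, which Zarhin~\cite{zarhin} used to construct birational automorphism groups that are not Jordan. We work with several polarizations at once. Let $T = \CC^g/\ZZ[i]^g$ and $s = g^2$. Choose positive definite Hermitian matrices $M_1, \dots, M_s$ over $\ZZ[i]$ that form a $\QQ$-basis of the space of Hermitian $g \times g$ matrices over $\QQ(i)$. Let $L_1, \dots, L_s$ be ample line bundles on $T$ with these Hermitian forms. Let $p \equiv 3 \pmod 4$ be a prime so large that the $M_j$ remain an $\FF_p$-basis of the Hermitian matrices over $\ZZ[i]/(p) = \FF_{p^2}$.

The part of the theta group of $L_j^{\otimes p}$ lying over $T[p] \simeq \FF_{p^2}^{\,g}$ is a central extension of $T[p]$ by $\CC^*$. For a suitable primitive $p$th root of unity $\zeta$, its commutator pairing is
\[ (u,w) \mapsto \zeta^{\operatorname{Im}(\bar{u}^{\mathsf T} M_j w)}. \]
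Since $p$ is odd, the elements of order dividing $p$ form a subgroup $\Gamma_j$, which is a central extension of $T[p]$ by $\ZZ/p\ZZ$. Let $G$ be the fiber product of $\Gamma_1, \dots, \Gamma_s$ over $T[p]$. It is a $p$-group, and it acts faithfully on the vector bundle $\bigoplus_j L_j^{\otimes -p}$.

Each $L_j^{\otimes p}$ is very ample. So the variety of lines in this bundle embeds in $\PP(V)$, where $V = \bigoplus_j H^0(T, L_j^{\otimes p})^*$. Let $X \subset V$ be the cone over it. Then $\dim(X) = g + s$, the group $G$ acts linearly on $V$ and faithfully on $X$, and the vertex has multiplicity
\[ e = \kappa \, p^g, \qquad \text{where } \kappa = \sum_{a_1 + \dots + a_s = g} (L_1^{a_1} \cdots L_s^{a_s}) \]
is a positive sum of intersection numbers that does not depend on $p$.

Suppose two commuting elements of $G$ have images $u \neq 0$ and $w$ in $\FF_{p^2}^{\,g}$. Then for every Hermitian matrix $M$ over $\FF_{p^2}$,
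\[ 0 = \bar{u}^{\mathsf T} M w - \bar{w}^{\mathsf T} M u = \operatorname{tr} \bigl( M (w \bar{u}^{\mathsf T} - u \bar{w}^{\mathsf T}) \bigr). \]
Hermitian matrices span all matrices over $\FF_{p^2}$, so $w \bar{u}^{\mathsf T} = u \bar{w}^{\mathsf T}$. This forces $w = \lambda u$ with $\lambda = \bar{\lambda} \in \FF_p$. Hence an abelian subgroup of $G$ has image of order at most $p$ in $T[p]$. Its index is at least $p^{2g-1} = (e/\kappa)^{2 - 1/g}$, which proves (c).
\qed

\begin{remark}
Jordan constants are usually defined by means of normal abelian subgroups. By the Chermak--Delgado theorem~\cite[Theorem 1.41]{isaacs}, normality costs at most a squaring of the index. Thus Theorem~\ref{thm.ab}(b) gives a normal abelian subgroup of index $O(e^{6+\varepsilon})$ in every dimension.
\end{remark}

\begin{example}
The groups in Theorem~\ref{thm.ab}(c) bear on the classical comparison between natural and accessory irrationalities. Let $K/F$ be the generic $G$-extension over $\CC$. Farb and Wolfson~\cite{fw} and Shukla~\cite{shukla} study the least degree of an extension of $F$ over which $K/F$ has essential dimension at most $d$. One can always use a subfield of $K$. The following shows that other extensions can do better by a power.

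Take $G$, $V$ and $X$ as above, with $p > d = g^2 + g$. By Hilbert's Theorem~90, the twist of $V$ by $K/F$ is an $F$-vector space. A general affine linear section of the twist of $X$ supplies a point of its free locus over an extension of degree at most $\kappa p^g$. Over this extension the torsor is pulled back from an open subset of $X/G$, so it has essential dimension at most $d$.

Over a subfield $K^{G'}$, the essential dimension is that of the group $G'$; see~\cite[Section 3]{shukla}. By the Karpenko--Merkurjev theorem~\cite{km}, it equals the least dimension of a faithful representation of $G'$, which is at least $p$ unless $G'$ is abelian. So a subfield of $K$ that reduces the essential dimension to at most $d$ has degree at least $p^{2g-1}$ over $F$.
\end{example}

\end{document}
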